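# Fluid Retention by Embedded Vortices in Pulsatile Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much fluid an embedded vortex can hold while its stagnation points are created and destroyed by a varying inflow. If the axial velocity of an incompressible flow is at most $\mu(t)-z^2-r^2$, the volume retained during a time interval is at most $\frac{8\pi}{3}\lambda_+^{3/2}$, where $\lambda$ is the lowest eigenvalue of $-d^2/dt^2+\mu(t)$. No symmetry, small amplitude or separation of time scales is assumed. The optimal bound for each waveform is given by a Sobolev constant of the same operator. For monotone and single-dip waveforms it is attained by an exact Navier–Stokes flow, and it gives the leading-order retained volume at any nondegenerate bubble-forming saddle-node on a vortex core line.

## I. Introduction

Complex swirling flow in cerebral aneurysms has been associated with rupture [1]. Byrne and Cebral [2] observed that patient-specific simulations often contain an embedded vortex, in which an inner vortex is surrounded by an outer one moving the opposite way. They traced its appearance and disappearance to saddle-node bifurcations of stagnation points on a vortex core line, and modeled it by

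$$\dddot s=s^2-R+A\dot s+B\ddot s^{\,2},\qquad (A,B)=(-5,0.2).\tag{1}$$

Their evidence compares instantaneous streamlines with phase portraits at fixed $R$. It leaves open whether such a structure holds any blood during the cardiac cycle, and how much.

The steady bifurcation is the volume-preserving Hopf-zero bifurcation, whose bubble, invariant tori and chaotic layer have been studied in detail [3–5]. Weakly unsteady bubbles have been treated by Melnikov and KAM methods [6–8]. For strongly unsteady flows, action-flux formulas give transported volumes once certain bounding orbits have been computed [9, 10]. Time-dependent saddle-nodes are also well understood for scalar equations [11, 12], which describe motion on the core line but give no volume.

In this work, we obtain the retained volume from the axial velocity alone. For every incompressible flow whose axial velocity $w$ satisfies

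$$w\le \mu(t)-z^2-r^2,\qquad r^2=x^2+y^2,\tag{2}$$

we prove that the retained volume obeys

$$V\le\frac{\pi}{2}S_+^2\le\frac{8\pi}{3}\lambda_+^{3/2}.\tag{3}$$

Here $a_+=\max(a,0)$, and $\lambda$ and $S$ are the lowest eigenvalue and the Sobolev constant of $-d^2/dt^2+\mu$. The first bound is optimal for every waveform. The steady bubble $z^2+r^2/2<\mu$ shows that the constant $8\pi/3$ is optimal too. To our knowledge, no sharp retention law of this kind was previously available.

Section II fixes definitions. In Sec. III we prove a duality between retention and flux for a general axial profile, and deduce (3). In Sec. IV we find the exact retained volume of a model vortex and the onset of permanent trapping under periodic forcing. Section V carries the finite-time results over to general flows and to (1). Section VI gives conclusions.

## II. Background

### A. Retained Volume

Let $\mathbf u$ be a $C^1$ divergence-free velocity field on $\Omega\times I$, where $\Omega\subset\mathbb R^3$ is open and $I=[t_0,t_1]$. A particle is *retained* if its path exists and lies in $\Omega$ throughout $I$. At time $t$ these particles fill an open set $K_t$, whose volume $V$ does not depend on $t$. For unbounded $I$, we intersect these sets over compact subintervals. Intervals are compact unless stated otherwise.

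### B. Spectral Constants of a Waveform

For smooth $\mu$, set

$$Q(\varphi)=\int_I(\dot\varphi^2+\mu\varphi^2)\,dt,\qquad \lambda=\inf\frac{Q(\varphi)}{\int\varphi^2},\qquad S=\inf\frac{Q(\varphi)}{(\int\varphi^4)^{1/2}},\tag{4}$$

with infima over nonzero $\varphi\in H^1_0(I)$. For unbounded $I$, they are the decreasing limits over compact subintervals. We use the following standard facts.

On a compact interval, $\lambda$ and $S$ have the same sign. If they are positive, $S$ is attained. A multiple of a nonnegative minimizer, called the *ground state*, solves

$$\ddot\rho=\mu\rho-\rho^3,\qquad \rho>0\text{ on }(t_0,t_1),\qquad \rho(t_0)=\rho(t_1)=0,\tag{5}$$

and has $\int\rho^4=S^2$. On an unbounded interval with $\mu$ bounded below, $\lambda>0$ still implies $S>0$, because $Q$ then controls the $H^1$ norm.

If $-\ddot\psi+\mu\psi=\lambda\psi$, $\chi$ is smooth and $\psi\chi$ is a test function, integration by parts gives

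$$Q(\psi\chi)=\int\psi^2(\dot\chi^2+\lambda\chi^2)\,dt.\tag{6}$$

For periodic $\mu$ and $I=\mathbb R$, we write $\Lambda$ for $\lambda$. It is the lowest periodic eigenvalue and has a positive periodic eigenfunction [13]. It is at most the period average $\langle\mu\rangle$, with equality only for constant $\mu$.

## III. Sweeping Planes and Maximal Retention

### A. A Duality for General Axial Profiles

Let $f(z,t)$ and $b(z,t)>0$ be smooth on $[-L,L]\times I$. A *sweep* is a Lipschitz path $\zeta$ in $[-L,L]$ that goes from $L$ to $-L$ during a subinterval of $I$. Its cost is

$$\mathcal C[\zeta]=\frac\pi2\int\frac{(f(\zeta,t)-\dot\zeta)_+^2}{b(\zeta,t)}\,dt.\tag{7}$$

Let $\mathcal C_*$ be the infimum of the cost over all sweeps.

**Theorem 1.** *Consider all incompressible flows, in regions $\Omega\subset\{|z|<L\}$, that satisfy $w\le f-br^2$. The supremum of their retained volumes is $\mathcal C_*$.*

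This is in the spirit of continuous max-flow min-cut theorems [14] and of surfaces of minimal flux [15]. The upper bound applies to any flow with bounded velocity in a bounded region: choose $b$, and take $f$ above $w+br^2$ on each cross-section.

*Proof of the upper bound.* Every retained particle must cross the moving plane $z=\zeta(t)$. Take a compact set of retained particles, occupying $K'_t$. Let $H_\eta$ be smooth and nondecreasing, equal to $0$ below $-\eta$ and to $1$ above $\eta$. For small $\eta$, the integral $\int_{K'_t}H_\eta(z-\zeta)\,d\mathbf x$ goes from $0$ to $|K'_t|$ during the sweep. By incompressibility its derivative is

$$\int_{K'_t}H'_\eta(z-\zeta)(w-\dot\zeta)\,d\mathbf x\le\int_{-L}^LH'_\eta(z-\zeta)\,\frac{\pi(f-\dot\zeta)_+^2}{2b}\,dz,$$

since $\iint(g-br^2)_+\,dx\,dy=\pi g_+^2/2b$. Integrating in time and letting $\eta\to0$ gives $|K'_t|\le\mathcal C[\zeta]$. Hence $V\le\mathcal C_*$.

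*Proof of optimality.* Assume $\mathcal C_*>0$. We construct a smooth solution of a Hamilton–Jacobi inequality and then turn it into a flow.

Extend $f$ and $b$ continuously, constant in $z$ beyond $\pm L$. For $t_0<t<t_1$, consider Lipschitz paths that start at $(z,t)$ and end below $-L$ before time $t_1$. Let $G(z,t)$ be the smaller of $\mathcal C_*$ and the infimum of their costs. Then $G=0$ for $z<-L$. Also $G=\mathcal C_*$ for $z\ge L$, since each such path then contains a sweep. Small translates of these paths are again allowed, so $G$ is upper semicontinuous and hence measurable.

Prefixing a straight segment of any velocity $v$ and short duration $h$ gives

$$G(z,t)\le G(z+vh,t+h)+(\text{cost of the segment}).$$

Convolve in $(z,t)$ with a nonnegative smooth kernel of radius $\eta$, divide by $h$, and let $h\to0$. The mollified function $W$ satisfies

$$W_t+vW_z+\frac{\pi(f+\delta-v)_+^2}{2(b-\delta)}\ge0\quad\text{for all }v,$$

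where $\delta>0$ tends to zero with $\eta$. Letting $v\to\infty$ shows that $W_z\ge0$. Taking $v=f+\delta-(b-\delta)W_z/\pi$ gives

$$W_t+(f+\delta)W_z-\frac{b-\delta}{2\pi}W_z^2\ge0.\tag{8}$$

Compose $W$ with the coordinatewise increasing affine map from $[-L,L]\times I$ onto $[-L-2\eta,L+2\eta]\times[t_0+2\eta,t_1-2\eta]$. Since $W_z\ge0$, inequality (8) persists with a new $\delta$ that still tends to zero. Now $W(-L,t)=0$ and $W(L,t)=\mathcal C_*$.

Fix a small $\sigma>0$ and put $N=(1-\sigma)W+\sigma(t-t_0)+\delta z$. Then $N_z>0$, and (8) gives

$$N_t+fN_z-\frac b{2\pi}N_z^2\ \ge\ \sigma+\frac{\sigma(1-\sigma)b}{2\pi}W_z^2-C\delta(1+W_z^2)\ \ge\ 0\tag{9}$$

for small $\eta$, where $C$ depends only on $f$ and $b$. Moreover $N(-L,t)\le\sigma|I|$ and $N(L,t)\ge(1-\sigma)\mathcal C_*$.

Choose a smooth $F$ with $0\le F'\le1$, such that $F'$ is compactly supported in $(\sigma|I|,(1-\sigma)\mathcal C_*)$ and $\int F'\ge\mathcal C_*-O(\sigma)$. Define

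$$M=F(N),\qquad a=M_z,\qquad g=-\frac{N_t}{N_z}+\frac{ba}{2\pi}.$$

Since $0\le a\le N_z$, inequality (9) gives $g\le f$. The field

$$w=g-br^2,\qquad u_r=-\tfrac12g_zr+\tfrac14b_zr^3$$

is therefore smooth, divergence-free and admissible. By construction $M_t+ga-ba^2/2\pi=0$. Differentiating this in $z$, we find along particle paths that

$$\frac d{dt}(\pi r^2-a)=(\pi r^2-a)\Big[-g_z+\frac{b_z(\pi r^2+a)}{2\pi}+\frac{ba_z}{\pi}\Big].$$

The region $\pi r^2<a$ thus moves with the fluid. It stays in a compact subset of the slab, because $a$ vanishes near $z=\pm L$. Its volume is $\int a\,dz=\int F'\ge\mathcal C_*-O(\sigma)$. Let $\sigma\to0$. ∎

### B. The Saddle-node Profile

For $f=\mu-z^2$ and $b=1$, the cost has the form of a Freidlin–Wentzell action [16]. The Riccati substitution $\zeta=\dot\varphi/\varphi$ turns its minimization into an eigenvalue optimization of the type introduced by Keller [17].

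**Theorem 2.** *Among incompressible flows satisfying (2), the supremum of $V$ is $\frac\pi2S_+^2$. If $\lambda\le0$, no particle is retained. The inequalities (3) hold on both compact and unbounded intervals.*

*Proof.* Let $\psi$ be the first Dirichlet eigenfunction. A retained particle has $\mu\ge\dot z+z^2$, so

$$\lambda\int\psi^2\ge\int\big(\dot\psi^2+(\dot z+z^2)\psi^2\big)=\int(\dot\psi-z\psi)^2>0.\tag{10}$$

The last inequality is strict because $\dot\psi=z\psi$ and $\psi(t_0)=0$ would force $\psi=0$. This classical Sturm argument settles the case $\lambda\le0$.

Now let $\lambda>0$. Each retained path is bounded, so by Theorem 1 the required supremum is $\sup_L\mathcal C_*(L)$.

For the ground state $\rho$, the path $\zeta=\dot\rho/\rho$ runs from $+\infty$ to $-\infty$ and satisfies $\mu-\zeta^2-\dot\zeta=\rho^2$. It contains a sweep for every $L$. Hence $\mathcal C_*(L)\le\frac\pi2\int\rho^4=\frac\pi2S^2$.

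Conversely, let $L^2\ge\max\mu$ and take a sweep $\zeta$ of cost at most $\mathcal C_*(L)+1/L$. Extend it to $I$ by the constants $L$ and $-L$, which adds no cost. Let $\varphi_L$ be the positive multiple of $\exp\int\zeta$ with $\int\varphi_L^4=1$. Integration by parts and the Cauchy–Schwarz inequality give

$$Q(\varphi_L)+L\varphi_L(t_0)^2+L\varphi_L(t_1)^2=\int(\mu-\zeta^2-\dot\zeta)\varphi_L^2\le\Big(\frac2\pi\mathcal C[\zeta]\Big)^{1/2}.$$

Thus $\varphi_L$ is bounded in $H^1$, and its endpoint values tend to zero as $L\to\infty$. A subsequence converges weakly and uniformly to some $\varphi\in H_0^1$ with $\int\varphi^4=1$. Lower semicontinuity gives $\frac\pi2S^2\le\frac\pi2Q(\varphi)^2\le\sup_L\mathcal C_*(L)$.

To compare $S$ with $\lambda$, let $\chi=\operatorname{sech}(\sqrt\lambda\,t)$ and $\chi_s(t)=\chi(t-s)$. Cauchy–Schwarz and (6) give

$$S\int_I\psi^2\chi_s^4\le S\Big(\int_I\psi^4\chi_s^4\Big)^{1/2}\Big(\int_{\mathbb R}\chi^4\Big)^{1/2}\le\Big(\int_{\mathbb R}\chi^4\Big)^{1/2}\int_I\psi^2(\dot\chi_s^2+\lambda\chi_s^2).$$

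Integrate over $s\in\mathbb R$ and cancel $\int\psi^2$. Since $\int\chi^4=4/(3\sqrt\lambda)$ and $\int(\dot\chi^2+\lambda\chi^2)=8\sqrt\lambda/3$, we obtain $S^2\le\frac{16}3\lambda^{3/2}$. The bounds for unbounded intervals follow by exhaustion. ∎

For periodic $\mu$, the permanently trapped volume is therefore at most $\frac{8\pi}3\Lambda_+^{3/2}$. Any nonconstant waveform with positive mean traps strictly less than the steady bubble with that mean.

## IV. The Pulsatile Embedded Vortex Model

Equality in (2) is realized on $\Omega=\mathbb R^3$ by the time-dependent Hopf-zero normal form

$$\dot r=rz,\qquad\dot z=\mu(t)-z^2-r^2,\tag{11}$$

with any smooth axisymmetric swirl. The swirl does not affect retention. When $\mu>0$, the core line carries stagnation points at $z=\pm\sqrt\mu$. We write $V_\mu(I)$ for the retained volume.

Without swirl, the radial and axial accelerations are $\mu r-r^3$ and $\dot\mu-2\mu z+2z^3$, and $\Delta\mathbf u=(0,0,-6)$. The acceleration and the viscous term are both gradients. Hence this flow solves the unforced Navier–Stokes equations for every waveform and viscosity.

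We need one estimate, both here and in Sec. V.

**Lemma.** *Suppose a vector function $X(t)$, with a component $z$, satisfies $\dot z\le C-\frac12|X|^2$ and $|\dot X|\le C(1+|X|^2)$ on $(t_0,t_1)$. On each compact subinterval, $|X|$ has a bound depending only on $C$ and the two intervals.*

*Proof.* Take a compactly supported cutoff $\varphi$ equal to one on the subinterval. Multiply the first inequality by $\varphi^2$, integrate by parts, and use $2\varphi\dot\varphi z\le\frac14\varphi^2z^2+4\dot\varphi^2$. This gives $\frac14\int\varphi^2|X|^2\le C\int\varphi^2+4\int\dot\varphi^2$. So $|X|$ is bounded at some point of the subinterval, and the second inequality bounds the total variation of $X$ there. ∎

### A. The Exact Retained Volume

Let $\rho_p$ solve $\ddot\rho=\mu\rho-\rho^3$ with $\rho(t_0)=0$ and $\dot\rho(t_0)=p$. Put

$$\mathcal P=\{p>0:\rho_p>0\text{ on }(t_0,t_1]\}.$$

Call $\mu$ *single-dip* if it is first nonincreasing and then nondecreasing. Monotone waveforms are included.

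**Theorem 3.** *If $\lambda>0$, then $\mathcal P$ is a finite union of disjoint bounded intervals $(p_j^-,p_j^+)$, and*

$$V_\mu(I)=\frac\pi2\sum_j\int_I\big(\rho_{p_j^+}^4-\rho_{p_j^-}^4\big)\,dt.\tag{12}$$

*If $\mu$ is single-dip, then $V_\mu(I)=\frac\pi2S_+^2$, also on unbounded intervals.*

The proof of (12) uses the action-flux principle of [9, 10]. The uniqueness argument in the last step is the comparison method of Shioji and Watanabe [18].

*Proof.* Off the axis, (11) is equivalent to $\ddot r=\mu r-r^3$ with $r>0$ and $z=\dot r/r$. This Duffing equation has a global area-preserving flow. Since $r\,dr\,dz=dr\,d\dot r$, we have $V_\mu=2\pi|D|$, where $D$ is the open set of initial data whose solutions are positive on $I$. By the Lemma, the solutions positive on $(t_0,t_1)$ have bounded data at the midpoint of $I$, and hence at $t_0$.

The function $p\mapsto\rho_p(t_1)$ is real analytic. Since $\lambda>0$, Sturm comparison shows that its derivative at zero is positive and that $\mathcal P$ contains all small $p>0$. Thus (5) has finitely many solutions. A nonnegative solution with an interior zero vanishes identically. So every boundary point of the bounded open set $\mathcal P$ is either zero or the initial slope of a solution of (5). The same holds when shooting backward from $t_1$.

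It follows that, apart from finitely many points, $\partial D$ consists of finitely many smooth arcs on which exactly one of $r(t_0)$ and $r(t_1)$ vanishes. The set $D$ lies on one side of each arc. By area preservation and Green's theorem,

$$|D|=-\oint_{\partial D}\dot r(t_1)\,dr(t_1).$$

The arcs with $r(t_1)=0$ contribute nothing. The action $\mathcal J=\int(\frac12\dot r^2+\frac12\mu r^2-\frac14r^4)\,dt$ of a solution satisfies

$$d\mathcal J=\dot r(t_1)\,dr(t_1)-\dot r(t_0)\,dr(t_0),$$

so on the arcs with $r(t_0)=0$ the integrand is $d\mathcal J$. These arcs are the components of $\mathcal P$. They are traversed with $p$ decreasing, because $D$ lies in $r(t_0)>0$. At their endpoints $\mathcal J=\frac14\int r^4$. This proves (12).

Now let $\mu$ be single-dip. For a solution of (5), the energy $E(\rho)=\frac12\dot\rho^2-\frac12\mu\rho^2+\frac14\rho^4$ is positive at both endpoints. Since $\dot E=-\frac12\dot\mu\rho^2$, it is first nondecreasing and then nonincreasing. Hence it is positive throughout.

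Suppose (5) has two solutions with $\dot\rho_2(t_0)>\dot\rho_1(t_0)$. Put $g=\rho_2/\rho_1$ and

$$Y=g^2E(\rho_1)-E(\rho_2)=\tfrac12(g^2\dot\rho_1^2-\dot\rho_2^2)+\tfrac14\rho_2^2(\rho_1^2-\rho_2^2).$$

Then $Y$ tends to zero at both endpoints, and

$$\dot Y=2g\dot g\,E(\rho_1),\qquad\rho_1^2\dot g=\int_{t_0}^t\rho_1\rho_2(\rho_1^2-\rho_2^2).$$

The integral is initially negative and vanishes at $t_1$. Let $t_*$ be its first zero after $t_0$. Both $g$ and $Y$ decrease strictly up to $t_*$. Hence $Y(t_*)<0$, and so $t_*<t_1$. For the integral to return to zero we must have $g(t_*)<1$. But then $\dot g(t_*)=0$ gives $Y(t_*)=\frac14\rho_2^2(\rho_1^2-\rho_2^2)>0$, a contradiction.

The ground state $\rho$ is therefore the only solution of (5). Thus $\mathcal P=(0,\dot\rho(t_0))$, and (12) equals $\frac\pi2S^2$. Theorem 2 covers $\lambda\le0$, and unbounded intervals follow by taking decreasing limits. ∎

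Three examples show how retention differs from the presence of stagnation points.

*Retention starts before the bifurcation.* For $\mu=t$ on $[t_0,\infty)$, we have $\lambda=t_0-a_1$, where $a_1=-2.338\ldots$ is the first zero of the Airy function. This number is familiar from the scalar problem [11]. A positive volume is retained from $t_0$ onward exactly when $t_0>a_1$, although stagnation points appear only at $t=0$.

*Retention can survive a gap.* For $\mu=t^2-d$ on $\mathbb R$ with $d>0$, there are no stagnation points while $|t|<\sqrt d$. Here $\lambda=1-d$, so a positive volume survives exactly when $d<1$.

*A persistent embedded vortex can retain nothing.* Take the steady field with $\mu=1$ and replace $z$ by $z-7\sin t$ in its components. Every snapshot shows the same bubble, translated. In the moving frame, however, $\mu=1-7\cos t$. On $[-\pi/3,\pi/3]$ this gives $\lambda\le\frac94+1-\frac72<0$, so no particle is retained.

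### B. Permanent Trapping under Periodic Forcing

Fix the shape of a $T$-periodic waveform and vary its mean. We can write $\mu=\mu_0+\Lambda$, where $\ddot\psi=\mu_0\psi$ has a positive periodic solution. Set

$$\alpha=\langle\psi^2\rangle,\qquad\beta=\langle\psi^4\rangle,\qquad\gamma=\langle\psi^{-2}\rangle,\qquad\kappa=\frac{\alpha^{3/2}}{\beta\sqrt\gamma}.$$

**Theorem 4.** *For any smooth periodic shape, of any amplitude, $V_\mu(\mathbb R)=0$ when $\Lambda\le0$, and*

$$V_\mu(\mathbb R)=\frac{8\pi}3\kappa\Lambda^{3/2}(1+o(1))\quad\text{as }\Lambda\downarrow0.\tag{13}$$

*The right side is also an upper bound for every incompressible flow satisfying (2).*

*Proof.* Theorem 2 covers $\Lambda\le0$. Otherwise put $k=\sqrt\Lambda$.

For the upper bound, test (4) with $\varphi=\psi\,\chi(k\vartheta(t))$, where $\vartheta(t)=\gamma^{-1}\int_0^t\psi^{-2}$ and $\chi\in C_c^\infty(\mathbb R)$. Since $\vartheta(t)-t$ is bounded, (6) and periodic averaging give

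$$Q(\varphi)=k\Big[\int(\gamma^{-1}\chi'^2+\alpha\chi^2)+o(1)\Big],\qquad\int\varphi^4=k^{-1}\Big[\beta\int\chi^4+o(1)\Big].$$

Letting $\chi$ approach $\operatorname{sech}(\sqrt{\alpha\gamma}\,\cdot)$ in $H^1$ gives $\limsup k^{-3}S^2\le16\kappa/3$. Now apply Theorem 2.

For the lower bound, put $r=k\psi q$ and $p=\psi^2\dot q/k$. The Duffing equation becomes

$$\dot q=k\psi^{-2}p,\qquad\dot p=k(\psi^2q-\psi^4q^3),$$

and $dr\,d\dot r=k^3dq\,dp$. The period map is an area-preserving diffeomorphism of the plane, analytic in $(q,p,k)$. On bounded sets it differs by $O(k^2)$ from the time-$kT$ map of the Hamiltonian

$$h=\tfrac12\gamma p^2-\tfrac12\alpha q^2+\tfrac14\beta q^4.$$

The loop $\{h<0,\ q>0\}$ has area $4\kappa/3$. Inside it, the orbital frequency $\nu(J)$ is an analytic function of the action $J$. It is not constant, since it tends to zero at the separatrix. There are therefore closed annuli arbitrarily near the separatrix on which $\nu'\ne0$. On such an annulus the period map is

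$$(\theta,J)\mapsto\big(\theta+kT\nu(J)+O(k^2),\ J+O(k^2)\big).$$

Moser's small twist theorem [19] gives such a map an invariant curve encircling the annulus for all small $k$, under two conditions. The errors must be analytic and uniformly $O(k^2)$ on a complex neighborhood, and each encircling curve must meet its image. The first follows from analyticity in $(q,p,k)$, and the second from area preservation in the plane.

The disc inside this curve is invariant and lies in $q\ge q_0>0$, with $q_0$ independent of $k$. Points move only $O(k)$ within a period, so its solutions have $r>0$ for all time. Moving the annulus toward the separatrix gives $\liminf k^{-3}V_\mu(\mathbb R)\ge2\pi\cdot4\kappa/3$. ∎

## V. Saddle-node Bifurcations in General Flows

### A. Universality of the Retained Volume

At a saddle-node on a vortex core line, the velocity gradient has a zero eigenvalue and a complex pair. Incompressibility forces that pair to be $\pm i\omega$.

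Let $\mathbf U(\mathbf x,R)$ be a smooth family with such a stagnation point at $(\mathbf x,R)=(0,0)$. No symmetry is assumed. To include (1), we require only that the family preserve a smooth positive density $m(\mathbf x)$ with $m(0)=1$, and we measure volume with this density.

Choose linear coordinates in which the linear part is a rotation about the $z$ axis. Assume that the axial component satisfies

$$w_R\ne0,\qquad w_{zz}(w_{xx}+w_{yy})>0$$

at the origin. This is the nondegenerate case in which the steady bifurcation forms a bubble [3]. Rescale $z$ and $r$, reversing $z$ if necessary, so that $w_{zz}=-2$ and $w_{xx}+w_{yy}=-4$. Let $c=w_R$ in these coordinates, and let $v_0$ be the original volume of their unit cube.

**Theorem 5.** *Let $cR(t)=\varepsilon^2\mu_\varepsilon(\varepsilon t)$, where $\mu_\varepsilon\to\mu$ in $C^1(I)$ and $\mu$ is smooth. For every sufficiently small fixed neighborhood $\Omega$ of the origin, the volume retained during $I/\varepsilon$ is*

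$$v_0\,\varepsilon^3\big(V_\mu(I)+o(1)\big)\quad\text{as }\varepsilon\to0.\tag{14}$$

*For single-dip $\mu$, this is $v_0\varepsilon^3\big(\frac\pi2S_+^2+o(1)\big)$.*

*Proof.* Put $\xi=x+iy$. A translation of $\xi$ proportional to $R$ removes the term linear in $R$ from its equation. The standard quadratic near-identity change of variables then removes the nonresonant quadratic terms and leaves the resonant coefficients unchanged. We obtain

$$\dot\xi=i\omega\xi+gz\xi+\mathcal E_1,\qquad\dot z=cR-z^2-|\xi|^2+\mathcal E_2,$$

where $\mathcal E_j=O(|\mathbf x|^3+|R||\mathbf x|+R^2+|\dot R|)$.

For the frozen field at $R=0$, the divergence on the axis is $2(\operatorname{Re}g-1)z+O(z^2)$. It also equals $-\mathbf U\cdot\nabla\log\tilde m=O(z^2)$, where $\tilde m$ is the transformed density. Hence $\operatorname{Re}g=1$.

Set $\tau=\varepsilon t$, $\xi=\varepsilon e^{i\omega t}\Xi$, $z=\varepsilon Z$ and $X=(\Xi,Z)$. Then

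$$\Xi'=gZ\Xi+O\big(\varepsilon(1+|X|)^3\big),\qquad Z'=\mu_\varepsilon-|X|^2+O\big(\varepsilon(1+|X|)^3\big).$$

The limit system is (11) with a swirl. Within $\Omega$ the quantity $\varepsilon(1+|X|)$ is small, so the Lemma applies to retained paths with constants independent of $\varepsilon$.

Let $K^\varepsilon$ be the set of values of $X$ on retained paths at the midpoint of $I$. These sets are uniformly bounded. For a given $X_0$, consider the limit solution through $X_0$ at that time.

If it exists on all of $I$, continuous dependence gives $X_0\in K^\varepsilon$ for all small $\varepsilon$. Conversely, if $X_0\in K^\varepsilon$ along a sequence $\varepsilon\to0$, the Lemma and the Arzelà–Ascoli theorem show that it exists on the interior of $I$.

A limit solution that exists on the interior but not on all of $I$ either lies on the axis or corresponds to a Duffing solution vanishing at an endpoint. Such $X_0$ form a null set. The indicator of $K^\varepsilon$ therefore converges almost everywhere to that of the retained set of (11). On bounded sets the volume element is $v_0\varepsilon^3(1+o(1))\,dX$. Dominated convergence gives (14). ∎

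A slow passage $cR=vt$ corresponds to $\varepsilon=v^{1/3}$ and $\mu=\tau$. A brief annihilation $cR=a^2t^2-d$ corresponds to $\varepsilon=\sqrt a$ and $\mu=\tau^2-d/a$. The first two examples of Sec. IV A thus describe general flows on fixed windows of rescaled time.

### B. The Byrne–Cebral Model

Equation (1) preserves the density $m=e^{-2B\dot s}$ for any $R(t)$, since its divergence is $2B\ddot s$. For constant $R$, Poincaré recurrence shows that almost every point with a bounded forward orbit is recurrent. A compact invariant set can therefore attract only a null set of points outside itself. The bounded structure called an attractor in [2] should be understood as a trapping region, as befits a model of incompressible flow.

Write $A=-\omega^2$ and $n=1+BA^2$. In the coordinates $p=\omega\dot s$, $q=\ddot s$ and $z=-s/\omega^2-\ddot s/\omega^4$, the linear part rotates $(p,q)$, and

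$$\dot z=\frac R{\omega^4}-\Big(z+\frac q{\omega^4}\Big)^2-\frac{Bq^2}{\omega^4}.\tag{15}$$

Theorem 5 applies when $n>0$. Multiplying $(p,q)$ by $\sqrt{n/(2\omega^8)}$ normalizes the coefficients, so $c=\omega^{-4}$ and $v_0=2\omega^9/n$.

For the parameters of [2], driven by $R=25\varepsilon^2\mu(\varepsilon t)$ with $\mu$ single-dip, the retained volume is therefore

$$\frac{625\sqrt5\,\pi}{6}\,S_+^2\,\varepsilon^3+o(\varepsilon^3).$$

There is also a washout criterion with no small parameter. For $B>0$, maximizing (15) over $q$ shows that $\tilde z=BA^2z/n$ satisfies $\dot{\tilde z}\le BR/n-\tilde z^2$. For the parameters of [2], $B/n=1/30$. By (10), no solution of (1) stays finite throughout an interval on which $-d^2/dt^2+R(t)/30$ has a nonpositive Dirichlet eigenvalue.

## VI. Conclusions

Byrne and Cebral identified saddle-node bifurcations as the events that create and destroy embedded vortices in snapshots of the flow. We have shown that the fluid held by these vortices is governed by the operator $-d^2/dt^2+\mu(t)$, built from the whole waveform. Its lowest eigenvalue decides whether retention is possible, and its Sobolev constant gives the largest volume that can be retained. For monotone passages and single dips, every nondegenerate bubble-forming saddle-node attains this volume to leading order.

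The upper bounds require only incompressibility and a bound on the axial velocity, so they can be evaluated from computed velocity fields without following particles. Permanent trapping has been proved here only for the axisymmetric model. For general flows, Theorem 5 covers any fixed window of rescaled time. The results concern passive fluid particles without diffusion, and their relevance to thrombosis or rupture remains to be tested in patient-specific geometries.

## References

1. J. R. Cebral, F. Mut, J. Weir, and C. M. Putman. Association of hemodynamic characteristics and cerebral aneurysm rupture. *AJNR*, 32:264–270, 2011.
2. G. Byrne and J. Cebral. Vortex dynamics in cerebral aneurysms. arXiv:1309.7875, 2013.
3. H. W. Broer. Formal normal form theorems for vector fields and some consequences for bifurcations in the volume preserving case; Quasi-periodic flow near a codimension one singularity of a divergence free vector field in dimension three. Both in *Lecture Notes in Math.* 898, Springer, 1981.
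4. F. Dumortier, S. Ibáñez, H. Kokubu, and C. Simó. About the unfolding of a Hopf-zero singularity. *Discrete Contin. Dyn. Syst.*, 33:4435–4471, 2013.
5. I. Baldomá, S. Ibáñez, and T. M. Seara. Hopf-zero singularities truly unfold chaos. *Commun. Nonlinear Sci. Numer. Simul.*, 84:105162, 2020.
6. P. Holmes. Some remarks on chaotic particle paths in time-periodic, three-dimensional swirling flows. *Contemp. Math.*, 28:393–404, 1984.
7. U. Vaidya and I. Mezić. Existence of invariant tori in three dimensional maps with degeneracy. arXiv:1408.7011.
8. K. G. D. S. Priyankara, S. Balasuriya, and E. Bollt. Melnikov theory for two-dimensional manifolds in three-dimensional flows. arXiv:2012.11787.
9. R. S. MacKay, J. D. Meiss, and I. C. Percival. Transport in Hamiltonian systems. *Physica D*, 13:55–81, 1984.
10. B. A. Mosovsky and J. D. Meiss. Transport in transitory dynamical systems, arXiv:1005.0566; Transport in transitory, three-dimensional, Liouville flows, arXiv:1203.3821.
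11. R. Haberman. Slowly varying jump and transition phenomena associated with algebraic bifurcation problems. *SIAM J. Appl. Math.*, 37:69–106, 1979.
12. I. P. Longo, C. Núñez, and R. Obaya. Critical transitions in piecewise uniformly continuous concave quadratic ordinary differential equations. arXiv:2110.10145.
13. W. Magnus and S. Winkler. *Hill's Equation*. Interscience, 1966.
14. G. Strang. Maximal flow through a domain. *Math. Programming*, 26:123–143, 1983.
15. R. S. MacKay. Transport in 3D volume-preserving flows. *J. Nonlinear Sci.*, 4:329–354, 1994.
16. M. I. Freidlin and A. D. Wentzell. *Random Perturbations of Dynamical Systems*. Springer, 1984.
17. J. B. Keller. Lower bounds and isoperimetric inequalities for eigenvalues of the Schrödinger equation. *J. Math. Phys.*, 2:262–266, 1961.
18. N. Shioji and K. Watanabe. A generalized Pohožaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$. *J. Differential Equations*, 255:4448–4475, 2013.
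19. C. L. Siegel and J. K. Moser. *Lectures on Celestial Mechanics*, §§32–34. Springer, 1971.
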